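\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)}}

\theoremstyle{plain}
\newtheorem*{theorem-M}{Main Theorem}
\newtheorem*{theorem-C}{Confinement Theorem}
\newtheorem*{theorem-P}{Prevalence Theorem}
\newtheorem*{corollary-T}{Corollary on Global Prevalence}
\newtheorem*{corollary-D}{Dini Version}
\newtheorem*{corollary-G}{Gauss Map Version}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Var}{\mathrm{Var}}
\newcommand{\sv}{\mathrm{sv}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
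\newcommand{\cW}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\title{Typical periodic optimization\\ for every countable Markov shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On any Markov shift over a countable alphabet that has a periodic point, we prove that an open and dense set of locally H\"older continuous potentials has exactly one maximizing measure, carried by a periodic orbit. Nothing is assumed about the Aubry set or about the behavior of the potential at infinity, and the same holds for potentials of summable variation. For transitive shifts we also determine where periodic optimization is prevalent: it is prevalent in an open set of locally H\"older continuous potentials if and only if every potential in that set has a maximizing measure. Among bounded potentials, prevalence fails whenever the alphabet is infinite.

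\medskip
\noindent\emph{Keywords:} Countable Markov Shift, Ergodic Optimization, Locking, Periodic Optimization, Prevalence.

\medskip
\noindent\emph{Mathematics Subject Classification:} 37A05, 37B10, 37C20.
\end{abstract}

\section{Introduction and Main Results}

Ergodic optimization asks which invariant probabilities give the largest average to a given function; see the survey \cite{Jen19}. For hyperbolic dynamics and regular functions, the typical answer is expected to be a single periodic orbit. This expectation has a probabilistic form, due to Hunt and Ott \cite{HO96}, and a topological form, due to Yuan and Hunt \cite{YH99}. Contreras \cite{Con16} proved the topological form for Lipschitz functions and expanding maps of compact spaces (see also \cite{HLMXZ25}). A recent preprint of Hao, Koval and Li \cite{HKL26} establishes the probabilistic form for subshifts of finite type. Outside these settings even the topological form may fail. It does so for certain non-Markov subshifts \cite{HJXZ26}, for certain Dini moduli of continuity \cite{JLS26}, and for H\"older functions on $[0,1]$ under the Gauss map \cite{HJL25}.

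Over a countable alphabet, a maximizing measure need not exist, and most of the literature gives sufficient conditions for existence \cite{JMU06,BG10,BF14,Vel24,GGS26,FG26}. The question of typicality was taken up by Garibaldi and Gomes \cite{GG}. They consider a locally H\"older continuous potential on a transitive shift, and assume that its Aubry set contains a non-empty compact invariant set. This amounts to assuming that it already has a compactly supported maximizing measure. They then approximate it by potentials having either no maximizing measure or a single periodic one. They exclude the first alternative when the potential is coercive, or when the shift satisfies a finiteness condition on its periodic orbits. We show here that all these hypotheses can be removed, so that Contreras's theorem holds in full for countable Markov shifts. We then settle the probabilistic form of the problem.

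We follow the setting of \cite{GG}. Let $\Sigma$ be a one-sided Markov shift whose alphabet is a subset of $\mathbb Z_+$, with shift map $\sigma$. We discard the symbols that occur in no point of $\Sigma$. We always assume that $\Sigma$ has a periodic point, since otherwise there is no invariant probability. Fix $\lambda\in(0,1)$ and put $d(x,y)=\lambda^\ell$, where $\ell\geq0$ is the first index with $x_\ell\ne y_\ell$. A \emph{potential} is a continuous function $A:\Sigma\to\mathbb R$ that is bounded from above. We write
\[
\Var_\ell(A)=\sup\{A(x)-A(y): d(x,y)\le\lambda^\ell\},\qquad
\Var_k^\infty(A)=\sum_{\ell\ge k}\Var_\ell(A).
\]
The potential has \emph{summable variation} if $\Var_1^\infty(A)<\infty$. It is \emph{locally H\"older continuous} if $\sup_{\ell\ge1}\lambda^{-\ell}\Var_\ell(A)<\infty$. Perturbations are taken in the Banach spaces $\cV$ and $\cH$ of bounded functions defined, respectively, by the norms
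\[
\|\phi\|_{\sv}=\|\phi\|_\infty+\Var_1^\infty(\phi),\qquad
\|\phi\|_{\rH}=\|\phi\|_\infty+\sup_{\ell\ge1}\lambda^{-\ell}\Var_\ell(\phi).
\]
Thus $\cH$ is the space of bounded Lipschitz functions, and $\|\phi\|_{\sv}\le(1-\lambda)^{-1}\|\phi\|_{\rH}$. Let $\beta(A)$ be the supremum of $\int A\dd\mu$ over the $\sigma$-invariant probabilities $\mu$. Those that attain it are the \emph{maximizing} measures of $A$. The invariant probability on a periodic orbit $\cO$ is denoted by $\mu_\cO$.

\begin{definition}
A potential $B$ is \emph{locked} if there are a periodic orbit $\cO$ and $r>0$ such that, whenever $\|\phi\|_{\sv}<r$, the measure $\mu_\cO$ is maximizing for $B+\phi$ and is the only maximizing measure of $B+\phi$.
\end{definition}

\begin{theorem-M}
Let $(\Sigma,\sigma)$ be any Markov shift on a countable alphabet with a periodic point.
\begin{enumerate}
\item For every locally H\"older continuous potential $A$, the locked potentials form an open and dense subset of $A+\cH$, for the norm $\|\cdot\|_{\rH}$.
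\item For every potential $A$ of summable variation, the locked potentials form an open and dense subset of $A+\cV$, for the norm $\|\cdot\|_{\sv}$.
\end{enumerate}
\end{theorem-M}

Item (i) contains the density results of \cite{GG}, including the coercive and finite cyclic predecessor versions. It also applies to potentials with no maximizing measure at all, such as $A(x)=-1/(1+x_0)$ on the full shift. The maximizing measure that it provides always exists and is stable under perturbation. Transitivity is not required.

The proof reduces the problem to a finite alphabet. Call a finite non-empty set $F$ of symbols \emph{connected} if any two of its symbols, distinct or not, are joined by an admissible path of positive length within $F$. Then $\Sigma_F=\Sigma\cap F^{\mathbb Z_+}$ is a transitive subshift of finite type. Let $\chi_F$ be the indicator function of $\{x:x_0\notin F\}$. Note that $\|\chi_F\|_{\sv}\le1$ and $\|\chi_F\|_{\rH}\le1$.

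\begin{definition}
A potential $B$ is \emph{confined} to a connected set $G$ if $\beta(B+c\chi_G)=\beta(B)$ for some $c>0$.
\end{definition}

Such a potential has maximizing measures, and they are all supported in $\Sigma_G$ (Lemma~\ref{lem:confined}).

\begin{theorem-C}
Let $A$ be a potential of summable variation and let $\eps>0$. There are connected sets $F\subset G$ and $r>0$ such that
$A-\eps\chi_F-\eps\chi_G+\phi$
is confined to $G$ whenever $\|\phi\|_{\sv}\le r$.
\end{theorem-C}

The first penalty makes long excursions away from $F$ too costly. The remaining excursions may be infinite in number, but they fall into finitely many types. We choose one nearly optimal representative of each type, and the second penalty makes it better than every competitor that leaves $G$. Cutting and pasting periodic orbits is also the method of Bissacot and Freire \cite{BF14} for coercive potentials. The first penalty is analogous to the perturbations that produce strong positive recurrence in thermodynamic formalism \cite{CS09}.

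We turn to the probabilistic problem. Following Hunt, Sauer and Yorke \cite{HSY92}, a subset of $A+\cH$ is \emph{shy} if it lies in a Borel set $S$ for which some compactly supported Borel probability $\nu$ on $\cH$ satisfies
\[
\nu\{\phi:B+\phi\in S\}=0\qquad\text{for every }B\in A+\cH .
\]
The complement of a shy set is \emph{prevalent}. The next result says that the only obstruction to prevalent periodic optimization is the non-existence of maximizing measures.

\begin{theorem-P}
Let $(\Sigma,\sigma)$ be topologically transitive, let $A$ be a locally H\"older continuous potential, and let $U\subset A+\cH$ be open. The following are equivalent:
\begin{enumerate}
\item every potential in $U$ has a maximizing measure;
\item every potential in $U$ is confined to some connected set;
\item the potentials in $U$ with no maximizing measure form a shy set;
\item the potentials in $U$ that are not locked form a shy set.
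\end{enumerate}
\end{theorem-P}

For $U=A+\cH$ the criterion is explicit. A potential $A$ is called coercive if its supremum on $\{x:x_0=i\}$ tends to $-\infty$ as $i\to\infty$.

\begin{corollary-T}
Let $(\Sigma,\sigma)$ be topologically transitive and let $A$ be a locally H\"older continuous potential.
\begin{enumerate}
\item Suppose that, for every $c\in\mathbb R$, the set of invariant probabilities with $\int A\dd\mu\ge c$ is tight. Then the locked potentials are prevalent in $A+\cH$. This is the case if $A$ is coercive.
\item Otherwise, the set of potentials in $A+\cH$ with no maximizing measure contains a translate of every compact subset of $\cH$, and so is not shy. This is the case if $A$ is bounded and the alphabet is infinite.
\end{enumerate}
\end{corollary-T}

Hence, for bounded Lipschitz potentials on a transitive Markov shift, the Yuan--Hunt property always holds, while the Hunt--Ott property holds exactly when the alphabet is finite.

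We import two substantial results, both about compact systems. Contreras's theorem is used for the Main Theorem and in the appendix. The preprint \cite{HKL26} is used only for the implication (ii)$\Rightarrow$(iv) of the Prevalence Theorem, and through it for the positive statements on prevalence.

Section~\ref{sec:bridges} develops the exchange of excursions, and Section~\ref{sec:confinement} deduces the Confinement Theorem. The Main Theorem is proved in Section~\ref{sec:dense}, and the results on prevalence in Section~\ref{sec:prevalence}. Appendix~\ref{app} treats other regularity classes, including piecewise H\"older functions for the Gauss map.

\section{Bridges and Excursions}\label{sec:bridges}

\subsection{Fundamental Facts}

From now on, all potentials have summable variation. We write $S_nA$ for the $n$-th Birkhoff sum. For $k\ge1$ and $n\ge0$,
\begin{equation}\label{eq:distortion}
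d(x,y)\le\lambda^{n+k}\quad\Longrightarrow\quad |S_nA(x)-S_nA(y)|\le\Var_k^\infty(A).
\end{equation}
For a connected set $G$, we denote by $\beta_G(A)$ the maximum of $\int A\dd\mu$ over the invariant probabilities on $\Sigma_G$. The next two lemmas are standard.

\begin{lemma}\label{lem:periodic}
The constant $\beta(A)$ is the supremum of the averages of $A$ on periodic orbits.
\end{lemma}

\begin{proof}
Let $\gamma\le\beta(A)$ be this supremum. If $x_n=x_0$, the periodic point $(x_0\ldots x_{n-1})^\infty$ shares its first $n+1$ symbols with $x$. Hence $S_nA(x)\le n\gamma+\Var_1^\infty(A)$. Let $\mu$ be invariant with $\int A\dd\mu>-\infty$. By the theorems of Poincar\'e and Birkhoff, $\lim_n S_nA/n\le\gamma$ almost everywhere. Integration gives $\int A\dd\mu\le\gamma$.
\end{proof}

Let $\xi_N$ be the indicator function of $\{x:x_0>N\}$. All the one-symbol marginals of an invariant measure coincide. Therefore a family of invariant probabilities is tight if and only if $\int\xi_N\dd\mu\to0$ uniformly over the family as $N\to\infty$.

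\begin{lemma}\label{lem:confined}
Let $B$ be a potential.
\begin{enumerate}
\item If there is a tight sequence of invariant probabilities with $\int B\dd\mu_n\to\beta(B)$, then $B$ has a maximizing measure.
\item If $B$ is confined to $G$, then $B$ has maximizing measures, and they are exactly the maximizing measures of its restriction to $\Sigma_G$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), Prokhorov's theorem gives a weak limit point, which is an invariant probability. It is maximizing because $B$ is continuous and bounded from above.

In (ii), every invariant probability satisfies $\int B\dd\mu\le\beta(B)-c\int\chi_G\dd\mu$. So $\int B\dd\mu_n\to\beta(B)$ forces $\int\chi_G\dd\mu_n\to0$. Such a sequence is tight, and (i) applies. A maximizing measure has $\int\chi_G\dd\mu=0$, so by invariance it is supported in $\Sigma_G$. In particular $\beta(B)=\beta_G(B)$, and the assertion follows.
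\end{proof}

\subsection{Exchange of Excursions}

Fix a connected set $F$ and an integer $k\ge1$. Let $\cW$ be the finite set of admissible words of length $k$ with symbols in $F$.

\begin{definition}
A \emph{bridge} of \emph{duration} $|w|=n\ge1$ is an admissible word $w=w_0\ldots w_{n+k-1}$ whose two \emph{ends} $w_0\ldots w_{k-1}$ and $w_n\ldots w_{n+k-1}$ belong to $\cW$. Its \emph{type} is the triple formed by its initial end, its final end and its duration. It is an \emph{excursion} if $n\ge2$ and no word of $\cW$ occurs in $w$ at any of the positions $1,\ldots,n-1$. Its \emph{weight} for a potential $B$ is
\[
B[w]=\sup\{S_nB(z): z\in\Sigma\text{ begins with }w\}\in\mathbb R .
\]
\end{definition}

If $\psi$ is a bounded function of the symbol $x_0$, then $\psi[w]=\sum_{j<n}\psi(w_j)$ and $(B+\psi)[w]=B[w]+\psi[w]$. The symbols of a bridge that lie outside $F$ are all among its first $n$ symbols, so they are all counted by $\chi_F[w]$. In an excursion, each of the $n-1$ interior subwords of length $k$ contains such a symbol, and each position belongs to at most $k$ of these subwords. Thus
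\begin{equation}\label{eq:count}
\chi_F[w]\ge(|w|-1)/k\qquad\text{for every excursion }w.
\end{equation}
For each ordered pair of words of $\cW$, we fix a bridge with these ends and with all its symbols in $F$. We call these finitely many bridges \emph{connectors}.

A \emph{cycle} is a list $w^1,\ldots,w^m$ of bridges in which the final end of each one is the initial end of the next, indices being taken modulo $m$. Overlapping the bridges along their common ends and repeating, we obtain a point $x=\sigma^p(x)$ of $\Sigma$, where $p=\sum_i|w^i|$.

Conversely, consider a periodic orbit in which some word of $\cW$ occurs. Cutting it at all such occurrences produces a cycle. Each bridge of this cycle is either an excursion, or has duration one and all its symbols in $F$. We say that the other periodic orbits \emph{avoid} $\cW$. On them, the average of $\chi_F$ is at least $1/k$.

\begin{lemma}\label{lem:exchange}
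Let $x=\sigma^p(x)$ be given by a cycle $w^1,\ldots,w^m$. For each $i$ in a set $I$ of indices, replace $w^i$ by a bridge $\tilde w^i$ with the same ends. Let $\tilde x=\sigma^{\tilde p}(\tilde x)$ be given by the new cycle. Then, for every potential $B$,
\[
S_{\tilde p}B(\tilde x)\ge S_pB(x)+\sum_{i\in I}\big(B[\tilde w^i]-B[w^i]-2\Var_k^\infty(B)\big).
\]
\end{lemma}

\begin{proof}
By induction and by rotating the cycle, we may suppose that $I=\{1\}$. Put $n=|w^1|$ and $\tilde n=|\tilde w^1|$. We have $S_nB(x)\le B[w^1]$, and \eqref{eq:distortion} gives $S_{\tilde n}B(\tilde x)\ge B[\tilde w^1]-\Var_k^\infty(B)$. The points $\sigma^n(x)$ and $\sigma^{\tilde n}(\tilde x)$ share their first $p-n+k$ symbols. So their Birkhoff sums of length $p-n=\tilde p-\tilde n$ differ by at most $\Var_k^\infty(B)$.
\end{proof}

\begin{corollary}\label{cor:criterion}
Let $G\supset F$ be connected, let $B$ be a potential, and put $b=\beta_G(B)$. Suppose that:
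\begin{enumerate}
\item $B$ has average at most $b$ on every periodic orbit that avoids $\cW$;
\item for every excursion $w$ with a symbol outside $G$, there is a bridge $\tilde w$ with the same ends and with all its symbols in $G$ such that
\[
(B-b)[\tilde w]\ge(B-b)[w]+2\Var_k^\infty(B).
\]
\end{enumerate}
Then $\beta(B)=b$.
\end{corollary}

\begin{proof}
Take a periodic orbit that does not avoid $\cW$, and replace all its excursions that have a symbol outside $G$. The result is a periodic point $\tilde x\in\Sigma_G$. By Lemma~\ref{lem:exchange}, $S_p(B-b)(x)\le S_{\tilde p}(B-b)(\tilde x)\le0$. Together with (i) and Lemma~\ref{lem:periodic}, this gives $\beta(B)\le b$. The opposite inequality is trivial.
\end{proof}

The following estimate disposes of long excursions.

\begin{lemma}\label{lem:long}
Let $P$ be a potential, let $t>0$ and put $\eta=t/(2k)$. Suppose that $\beta(P+t\chi_F)\le\eta$. Then $P$ has average at most $-\eta$ on every periodic orbit that avoids $\cW$. Moreover, there is a constant $C$ such that
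\[
P[w]\le C-\eta|w|\qquad\text{for every excursion }w .
\]
\end{lemma}

\begin{proof}
On an orbit that avoids $\cW$, the average of $P$ is at most $\eta-t/k=-\eta$.

Put $Q=P+t\chi_F-\eta$, so that $\beta(Q)\le0$. Close an excursion $w$ into a cycle by means of a connector $e$. The Birkhoff sum of $Q$ along this cycle is non-positive. By \eqref{eq:distortion}, it is at least $Q[w]+Q[e]-2\Var_k^\infty(P)$. There are finitely many connectors, so $Q[w]\le C_0$ for a constant $C_0$ independent of $w$. By \eqref{eq:count},
\[
P[w]=Q[w]-t\chi_F[w]+\eta|w|\le C_0-2\eta(|w|-1)+\eta|w|=C_0+2\eta-\eta|w|.\qedhere
\]
\end{proof}

\section{Confinement to a Finite Subalphabet}\label{sec:confinement}

\begin{proof}[Proof of the Confinement Theorem]
\emph{Choice of $F$.} Take $k\ge1$ with $\Var_k^\infty(A)\le\eps/10$, and put $\eta=\eps/(2k)$. By Lemma~\ref{lem:periodic}, there is a periodic orbit on which the average of $A$ exceeds $\beta(A)-\eta$. Subtracting a constant from $A$, we may assume that this average is $0$, so that $\beta(A)\le\eta$. Let $F$ be the set of symbols of the orbit. It is connected, and we use the bridges defined by $F$ and $k$. Put
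\[
P=A-\eps\chi_F .
\]
Lemma~\ref{lem:long} applies to $P$ with $t=\eps$ and provides a constant $C$.

\emph{Choice of $G$.} Let $C'$ be the maximum of $2\eta|e|-P[e]$ over the connectors $e$. Fix an integer $L\ge1$ with
\begin{equation}\label{eq:L}
C-\eta L/2\le-C'-\eps .
\end{equation}
Bridges of duration at most $L$ have finitely many types. Since $P$ is bounded from above, so are their weights. For each such type $\theta$, choose a bridge $w_\theta$ of that type satisfying
\begin{equation}\label{eq:representative}
P[w_\theta]\ge P[w]-\eps/5\qquad\text{for every bridge $w$ of type }\theta .
\end{equation}
Let $G$ consist of $F$ and of the symbols of all the $w_\theta$. It is finite, and it is connected because each $w_\theta$ begins and ends in $F$. Finally, put
\[
\rho=\min\{\eta/4,\ \eps/(10L)\}.
\]

\emph{Claim.} If $B=P-\eps\chi_G+\phi$ with $\|\phi\|_{\sv}\le\rho$, then $\beta(B)=\beta_G(B)$.

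Write $b=\beta_G(B)$. The initial periodic orbit and the inequality $B\le A+\rho$ show that $-\rho\le b\le\eta+\rho$. Moreover,
\[
2\Var_k^\infty(B)\le2(\eps/10+\rho)\le2\eps/5 .
\]
We check the hypotheses of Corollary~\ref{cor:criterion}. On a periodic orbit that avoids $\cW$, the average of $B$ is at most $-\eta+\rho\le-\rho\le b$. Now let $w$ be an excursion of duration $n$ with a symbol outside $G$.

If $n>L$, then Lemma~\ref{lem:long} and \eqref{eq:L} give
\[
(B-b)[w]\le P[w]+2\rho n\le C-\eta n/2\le-C'-\eps .
\]
The connector $e$ with the same ends satisfies
\[
(B-b)[e]\ge P[e]-(\eta+2\rho)|e|\ge-C' .
\]
So replacing $w$ by $e$ gains at least $\eps$.

If $n\le L$, let $\theta$ be the type of $w$. We have $\chi_G[w]\ge1$ and $\chi_G[w_\theta]=0$, and the two bridges have the same duration. By \eqref{eq:representative},
\[
(B-b)[w_\theta]-(B-b)[w]\ge-\eps/5+\eps-2\rho L\ge3\eps/5 .
\]
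In both cases the gain exceeds $2\Var_k^\infty(B)$, and the claim is proved.

\emph{Conclusion.} Put $r=\rho/2$, and let $B=P-\eps\chi_G+\phi$ with $\|\phi\|_{\sv}\le r$. The claim applies to both $B$ and $B+r\chi_G$. These potentials agree on $\Sigma_G$, so $\beta(B+r\chi_G)=\beta_G(B)=\beta(B)$.
\end{proof}

\section{Open and Dense Periodic Optimization}\label{sec:dense}

\subsection{Locking}

Let $\cO$ be a periodic orbit of least period $p$. Denote by $Z_\cO$ the set of points of $\Sigma$ whose first $p+1$ symbols are not those of any point of $\cO$. For compact systems it is well known that a maximizing periodic orbit can be made stable by a small perturbation; see \cite{YH99,Bou01,BZ16}. We give a version that needs neither compactness nor a sub-action.

\begin{lemma}\label{lem:locking}
For every $\phi\in\cV$ and every invariant probability $\mu$,
\begin{equation}\label{eq:locking}
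\Big|\int\phi\dd\mu-\int\phi\dd\mu_\cO\Big|\le(2p+2)\,\|\phi\|_{\sv}\,\mu(Z_\cO).
\end{equation}
Consequently, suppose that $\mu_\cO$ is maximizing for $B$, and that $\zeta\in\cV$ vanishes on $\cO$ and satisfies $\zeta\ge\one_{Z_\cO}$. Then $B-s\zeta$ is locked for every $s>0$.
\end{lemma}

\begin{proof}
Write $Z=Z_\cO$. The points of $\cO$ are distinguished by their first $p$ symbols. Let $q(x)$ be the point of $\cO$ with the same first $p$ symbols as $x$. If there is none, let $q(x)$ be a point of $\cO$ chosen once and for all. Then $q\circ\sigma=\sigma\circ q$ outside $Z$.

Let $\tau(x)$ be the least $j\ge0$ with $\sigma^j(x)\in Z$. If $1\le\tau(x)=j<\infty$, then $x$ and $q(x)$ share their first $j+p$ symbols. If $\tau(x)=\infty$, then $x=q(x)$. By invariance, $\mu\{\tau=j\}\le\mu(Z)$ for every finite $j$. Hence
\[
\int|\phi-\phi\circ q|\dd\mu\le\big(2\|\phi\|_\infty+\Var_1^\infty(\phi)\big)\,\mu(Z).
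\]
On $\cO$ we can write $\phi-\int\phi\dd\mu_\cO=u\circ\sigma-u$, where $u:\cO\to\mathbb R$ has oscillation at most $2p\|\phi\|_\infty$. By invariance again,
\[
\Big|\int\phi\circ q\dd\mu-\int\phi\dd\mu_\cO\Big|
=\Big|\int(u\circ\sigma\circ q-u\circ q\circ\sigma)\dd\mu\Big|\le2p\|\phi\|_\infty\,\mu(Z).
\]
Adding the two estimates proves \eqref{eq:locking}.

For the last assertion, put $B'=B-s\zeta+\phi$ with $\|\phi\|_{\sv}<s/(2p+2)$. Then
\[
\int B'\dd\mu-\int B'\dd\mu_\cO\le-\big(s-(2p+2)\|\phi\|_{\sv}\big)\,\mu(Z),
\]
which is negative unless $\mu(Z)=0$. If $\mu(Z)=0$, then $\tau=\infty$ almost everywhere, and so $\mu=\mu_\cO$.
\end{proof}

\subsection{Transfer from Finite Alphabets}

\begin{proposition}\label{prop:transfer}
Let $A$ be a potential, and let $(E,\|\cdot\|)$ be a normed space of functions on $\Sigma$ such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $E$ is continuously included in $\cV$;
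\item $E$ contains $\chi_F$ for every connected set $F$, and $\sup_F\|\chi_F\|<\infty$;
\item for every periodic orbit $\cO$, some $\zeta\in E$ vanishes on $\cO$ and satisfies $\zeta\ge\one_{Z_\cO}$;
\item for every $B\in A+E$ and every connected set $G$, there are $\phi\in E$ of arbitrarily small norm such that $(B+\phi)|_{\Sigma_G}$ has a periodic maximizing measure.
\end{enumerate}
Then the locked potentials form an open and dense subset of $A+E$.
\end{proposition}

\begin{proof}
Openness follows from (a). Given $A'\in A+E$ and $\eps>0$, take $F$, $G$ and $r$ from the Confinement Theorem, and put $B=A'-\eps\chi_F-\eps\chi_G$. By (a) and (d), there is $\phi\in E$ with $\|\phi\|\le\eps$ and $\|\phi\|_{\sv}\le r$ such that $(B+\phi)|_{\Sigma_G}$ has a periodic maximizing measure $\mu_\cO$. Since $B+\phi$ is confined to $G$, Lemma~\ref{lem:confined} shows that $\mu_\cO$ is maximizing for $B+\phi$ on $\Sigma$. By (c) and Lemma~\ref{lem:locking}, $B+\phi-s\zeta$ is locked for every $s>0$. Its distance to $A'$ is at most $(2\sup_F\|\chi_F\|+1)\eps+s\|\zeta\|$, which can be made arbitrarily small.
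\end{proof}

To verify (d), we extend functions from $\Sigma_G$ to $\Sigma$. For each admissible word $v$ with symbols in $G$, including the empty word, choose a point $z_v\in\Sigma_G$ that begins with $v$. Define $\pi_G:\Sigma\to\Sigma_G$ as follows. It is the identity on $\Sigma_G$. For $x\notin\Sigma_G$ we set $\pi_G(x)=z_v$, where $v$ is the longest prefix of $x$ with symbols in $G$.

Suppose that $x$ and $y$ share their first $\ell$ symbols. If these symbols all lie in $G$, then $\pi_G(x)$ and $\pi_G(y)$ also begin with them. Otherwise $\pi_G(x)=\pi_G(y)$. So, for every function $f$ on $\Sigma_G$,
\begin{equation}\label{eq:extension}
\|f\circ\pi_G\|_\infty=\|f\|_\infty\qquad\text{and}\qquad\Var_\ell(f\circ\pi_G)\le\Var_\ell(f)\quad\text{for all }\ell\ge1 .
\end{equation}

In the next statement, a map of a compact metric space is \emph{expanding} if it is Lipschitz and if, over a neighborhood of each point, its inverse consists of finitely many branches with disjoint images, all contracting distances by a uniform factor less than one. The shift on $\Sigma_G$ is expanding.

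\begin{theorem}[Contreras \cite{Con16}]\label{thm:contreras}
For an expanding map of a compact metric space, there is an open and dense set of Lipschitz functions, for the Lipschitz norm, each of which has a unique maximizing measure, supported on a periodic orbit.
\end{theorem}

\begin{proof}[Proof of the Main Theorem]
We apply Proposition~\ref{prop:transfer} with $E=\cH$ or $E=\cV$. Conditions (a) and (b) are clear, and (c) holds with $\zeta=\one_{Z_\cO}$. By \eqref{eq:extension}, condition (d) only requires that $f=B|_{\Sigma_G}$ be approximable, in the corresponding norm on $\Sigma_G$, by functions with a periodic maximizing measure.

For $E=\cH$ this is Theorem~\ref{thm:contreras}, since $\|\cdot\|_{\rH}$ is equivalent to the Lipschitz norm on $\Sigma_G$.

For $E=\cV$, let $f_n$ be constant on each cylinder of length $n$ of $\Sigma_G$, and equal to one of the values of $f$ there. Then $\|f-f_n\|_\infty\le\Var_n(f)$, and so
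\[
\|f-f_n\|_{\sv}\le(2n+1)\Var_n(f)+\Var_n^\infty(f).
\]
This tends to zero, because the sequence $\Var_n(f)$ is non-increasing and summable. Each $f_n$ is Lipschitz and the Lipschitz norm dominates a multiple of $\|\cdot\|_{\sv}$, so Theorem~\ref{thm:contreras} concludes the proof.
\end{proof}

\section{Prevalent Periodic Optimization}\label{sec:prevalence}

In this section $\Sigma$ is transitive, so every finite set of symbols is contained in a connected set. For a potential $B$ and $t\ge0$, define
\[
\beta^*(B,t)=\lim_{N\to\infty}\beta(B+t\xi_N)=\inf_N\beta(B+t\xi_N)\ \ge\ \beta(B).
\]
This quantity measures what can be gained by rewarding distant symbols. It is related to the maximal average at infinity studied by Velozo \cite{Vel24}, but it also detects a partial escape of mass. It is convex in $t$, and $\beta^*(B,0)=\beta(B)$. It is $1$-Lipschitz in $t$, and $1$-Lipschitz in $B$ for the uniform distance.

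\subsection{Confinement or Escape}

\begin{proposition}\label{prop:attained}
If $\beta^*(B,t)=\beta(B)$ for some $t>0$, then $B$ is confined to some connected set.
\end{proposition}

\begin{proof}
We may assume that $\beta(B)=0$. Put $c=t/2$, take $k\ge1$ with $\Var_k^\infty(B)\le t/10$, and put $\eta=c/(2k)$. By hypothesis, there is a connected set $F$ with $\beta(B+t\chi_F)\le\eta$. We use the bridges defined by $F$ and $k$.

Lemma~\ref{lem:long} applies to $P=B+c\chi_F$, with $c$ in the role of $t$. So $P$ has negative average on the periodic orbits that avoid $\cW$, and there is $L$ such that
\begin{equation}\label{eq:longagain}
P[w]\le B[e]-t\qquad\text{for every excursion $w$ with $|w|>L$ and every connector }e .
\end{equation}
For each of the finitely many types $\theta$ of bridges of duration at most $L$, let
\[
M_N(\theta)=\sup\{(B+t\xi_N)[w]:w\text{ has type }\theta\}.
\]
These real numbers are non-increasing in $N$ and bounded from below. Choose $N_0$ such that $M_{N_0}(\theta)\le M_N(\theta)+t/10$ for all $N\ge N_0$ and all these $\theta$. Let $G$ be a connected set containing $F$ and all the symbols up to $N_0$. Then $\chi_G\le\chi_F$ and $\chi_G\le\xi_{N_0}$. We show that $\beta(B+c\chi_G)\le0$, which proves the proposition.

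If not, Lemma~\ref{lem:periodic} gives a point $x=\sigma^p(x)$ with
\[
a:=S_p(B+c\chi_G)(x)>0 .
\]
Its orbit does not avoid $\cW$, because $B+c\chi_G\le P$. Cut it into a cycle at all the occurrences of words of $\cW$. Fix $N\ge N_0$, and replace each excursion $w$ that has a symbol outside $G$ as follows. If $|w|>L$, let $\tilde w$ be the connector with the same ends. If $|w|\le L$ and $w$ has type $\theta$, let $\tilde w$ be a bridge of type $\theta$ such that
\[
(B+t\xi_N)[\tilde w]\ge M_N(\theta)-t/10\ge M_{N_0}(\theta)-t/5\ge(B+t\chi_G)[w]-t/5 .
\]
Using \eqref{eq:longagain} in the first case and $\chi_G[w]\ge1$ in the second, we obtain
\begin{equation}\label{eq:gain}
(B+t\xi_N)[\tilde w]\ge(B+c\chi_G)[w]+3t/10\ge(B+c\chi_G)[w]+2\Var_k^\infty(B).
\end{equation}

Let $\tilde x=\sigma^{\tilde p}(\tilde x)$ be given by the new cycle. The Birkhoff sums of $\chi_G$ and $\xi_N$ along a cycle are exactly the sums of their weights on its bridges. On the bridges left untouched, the weight of $\chi_G$ is zero and that of $\xi_N$ is non-negative. Hence Lemma~\ref{lem:exchange}, applied to $B$, and \eqref{eq:gain} yield
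\[
S_{\tilde p}(B+t\xi_N)(\tilde x)\ge a .
\]
The point $\tilde x$ may depend on $N$, but the integer $\tilde p$ does not. Therefore $\beta^*(B,t)\ge a/\tilde p>0$, a contradiction.
\end{proof}

In the opposite case, one small perturbation destroys the maximizing measures of a whole compact family. Translates of compact sets were used in the same spirit by Matou\v skov\'a and Stegall \cite{MS96} in non-reflexive Banach spaces.

\begin{proposition}\label{prop:escape}
Let $K$ be a set of potentials that is compact for the uniform distance. Let $t>0$, and suppose that $\beta^*(B,t)>\beta(B)$ for every $B\in K$. Then there is a function $\psi$ of the symbol $x_0$, with $0\le\psi\le t$, such that no potential in $K+\psi$ has a maximizing measure.
\end{proposition}

\begin{proof}
Put $t_j=2^{-j}t$. By compactness, there is $\delta>0$ such that $\beta^*(B,t)-\beta(B)>\delta t$ on $K$. We construct integers $N_1<N_2<\cdots$ so that the functions $\psi_j=\sum_{i=1}^jt_i\xi_{N_i}$ satisfy
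\begin{equation}\label{eq:induction}
\beta^*(B+\psi_j,t_j)-\beta(B+\psi_j)>\delta t_j\qquad\text{for all }B\in K .
\end{equation}
This holds for $j=0$, with $\psi_0=0$. Assume it for $j$, and write $B_j=B+\psi_j$. Since $\xi_N$ is non-increasing in $N$ and $t_j=2t_{j+1}$,
\begin{equation}\label{eq:shiftstar}
\beta^*(B_j+t_{j+1}\xi_N,\,t_{j+1})\ge\beta^*(B_j,t_j)\qquad\text{for every }N.
\end{equation}
The continuous functions $B\mapsto\beta^*(B_j,t_j)-\beta(B_j+t_{j+1}\xi_N)$ are non-decreasing in $N$. By convexity, their limit satisfies
\[
\beta^*(B_j,t_j)-\beta^*(B_j,t_j/2)\ge\tfrac12\big(\beta^*(B_j,t_j)-\beta(B_j)\big)>\delta t_{j+1}.
\]
By compactness, they exceed $\delta t_{j+1}$ on all of $K$ once $N$ is large. Take $N_{j+1}$ to be such an $N$, larger than the previous ones. In view of \eqref{eq:shiftstar}, this proves \eqref{eq:induction} for $j+1$.

Let $\psi=\lim_j\psi_j$. For $m>j$,
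\[
\psi_j+(t_j-t_m)\xi_{N_m}\le\psi\le\psi_j+t_j\xi_{N_{j+1}} .
\]
The first inequality gives $\beta(B+\psi)\ge\beta^*(B_j,t_j-t_m)$. Letting $m\to\infty$, we get $\beta(B+\psi)\ge\beta^*(B_j,t_j)$. If $\mu$ were maximizing for $B+\psi$, with $B\in K$, the second inequality would give
\[
\beta^*(B_j,t_j)\le\int(B+\psi)\dd\mu\le\beta(B_j)+t_j\int\xi_{N_{j+1}}\dd\mu .
\]
By \eqref{eq:induction}, we would have $\mu\{x_0>N_{j+1}\}>\delta$ for every $j$, which is impossible.
\end{proof}

\subsection{Shy Sets}

A countable union of shy sets is shy \cite{HSY92}. On the other hand, suppose that a set contains a translate of every compact subset of $\cH$ of sufficiently small diameter. Then it is not shy, because a compactly supported probability gives positive mass to some compact set of arbitrarily small diameter.

We use the following part of \cite[Theorem~1.1]{HKL26}.

\begin{theorem}[Hao, Koval, Li]\label{thm:HKL}
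On a one-sided subshift of finite type over a finite alphabet, with the metric $d$, the Lipschitz functions that have no periodic maximizing measure form a shy subset of the Banach space of Lipschitz functions.
\end{theorem}

\begin{proof}[Proof of the Prevalence Theorem]
Lemma~\ref{lem:confined} gives (ii)$\Rightarrow$(i). The implications (i)$\Rightarrow$(iii) and (iv)$\Rightarrow$(iii) are immediate.

(iii)$\Rightarrow$(ii). Suppose that some $B\in U$ is not confined to any connected set. Choose $t>0$ such that $U$ contains the closed ball of radius $2t$ about $B$. By Proposition~\ref{prop:attained}, there is $\rho\in(0,t)$ with $\beta^*(B,t)-\beta(B)>2\rho$. Let $K\subset\cH$ be compact with diameter at most $\rho$, and let $\phi_0\in K$. Proposition~\ref{prop:escape} applies to $B-\phi_0+K$ and provides a function $\psi$ with $\|\psi\|_{\rH}\le t$. The translate $B-\phi_0+\psi+K$ lies in $U$, and none of its elements has a maximizing measure. So (iii) fails.

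(ii)$\Rightarrow$(iv). For a connected set $G$, let $\mathcal N_G$ be the set of $B\in A+\cH$ whose restriction to $\Sigma_G$ has no periodic maximizing measure. It is a Borel set, since its complement is a countable union of closed sets. Let $\nu_G$ be a probability that witnesses the shyness in Theorem~\ref{thm:HKL} for $\Sigma_G$. The map $f\mapsto f\circ\pi_G$ is continuous into $\cH$ by \eqref{eq:extension}, and $(B+f\circ\pi_G)|_{\Sigma_G}=B|_{\Sigma_G}+f$. So the image of $\nu_G$ under this map shows that $\mathcal N_G$ is shy.

For a periodic orbit $\cO$, let $\mathcal D_\cO$ be the set of $B\in A+\cH$ that admit $\mu_\cO$ as a maximizing measure but are not locked. This set is closed. By Lemma~\ref{lem:locking}, it meets each line parallel to $\one_{Z_\cO}$ in at most one point. So Lebesgue measure on the segment $\{s\one_{Z_\cO}:0\le s\le1\}$ shows that $\mathcal D_\cO$ is shy.

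Now let $B\in U$ be confined to $G$ and not locked. Either $B\in\mathcal N_G$, or $B$ has a periodic maximizing measure $\mu_\cO$ by Lemma~\ref{lem:confined}, and then $B\in\mathcal D_\cO$. There are countably many sets $G$ and orbits $\cO$, so (iv) follows.
\end{proof}

\begin{proof}[Proof of the Corollary on Global Prevalence]
If the tightness condition holds for $A$, it holds for every $B\in A+\cH$. Each such $B$ then has a maximizing measure by Lemma~\ref{lem:confined}, and the Prevalence Theorem applies to $U=A+\cH$. For coercive $A$, the condition follows from
\[
\int A\dd\mu\le\sup A-\Big(\sup A-\sup_{x_0>N}A(x)\Big)\int\xi_N\dd\mu .
\]

If the condition fails, there are $c\in\mathbb R$, $\delta>0$ and invariant probabilities $\mu_N$ with $\int A\dd\mu_N\ge c$ and $\int\xi_N\dd\mu_N\ge\delta$. Then $\beta^*(A,t)\ge c+\delta t$ for all $t\geq 0$. So, for any compact $K\subset\cH$, Proposition~\ref{prop:escape} applies to $A+K$ when $t$ is large. This gives the required translate.

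Finally, suppose that $A$ is bounded and satisfies the tightness condition. By the implication (i)$\Rightarrow$(ii) of the Prevalence Theorem, the potential $0\in A+\cH$ is confined to a connected set $G$. Every invariant probability is maximizing for $0$, so every periodic orbit lies in $\Sigma_G$. By transitivity, the alphabet is the finite set $G$.
\end{proof}

\appendix
\section{Other Regularity Classes}\label{app}

The Confinement Theorem uses no regularity beyond summable variation, so it serves other spaces of potentials as well. Let $\omega=(\omega_\ell)_{\ell\ge1}$ be a summable sequence of positive numbers. Let $\cH^\omega(\Sigma)$ be the space defined by the norm
\[
\|\phi\|_\omega=\|\phi\|_\infty+\sup_{\ell\ge1}\Var_\ell(\phi)/\omega_\ell .
\]
Jiang, Li and Sun \cite{JLS26} show that, for some $\omega$, periodic optimization is not dense even on the full shift on two symbols. We do not determine for which $\omega$ it is dense, but we show that an infinite alphabet creates no further obstruction.

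\begin{corollary-D}
The locked potentials are dense in $\cH^\omega(\Sigma)$ if and only if, for every connected set $G$, the functions with a periodic maximizing measure are dense in $\cH^\omega(\Sigma_G)$.
\end{corollary-D}

\begin{proof}
Sufficiency follows from Proposition~\ref{prop:transfer} and \eqref{eq:extension}, with $\zeta=\one_{Z_\cO}$.

For necessity, let $f\in\cH^\omega(\Sigma_G)$. Use the bridges defined by $F=G$ and $k=1$, and let $L$ be the largest duration of a connector. Put $R=\|f\circ\pi_G\|_{\sv}+1$ and $M=2R(L+3)$. For $\|\phi\|_{\sv}\le1$, consider
\[
B=f\circ\pi_G-M\chi_G+\phi,\qquad b=\beta_G(B).
\]
Then $|B-b+M\chi_G|\le2R$ and $\Var_1^\infty(B)\le R$. In particular $B-b<0$ on the orbits that avoid $\cW$. An excursion $w$ of duration $n\ge2$ satisfies
\[
(B-b)[w]\le2Rn-M(n-1)\le4R-M=-2RL-2R,
\]
while a connector $e$ satisfies $(B-b)[e]\ge-2RL$. Corollary~\ref{cor:criterion} gives $\beta(B)=b$.

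Now choose $\phi$, with $\|\phi\|_\omega$ arbitrarily small, so that $B$ is locked. A maximizing measure of $f+\phi|_{\Sigma_G}$ is maximizing for $B$ on $\Sigma$, and is therefore periodic.
\end{proof}

Our last application concerns the Gauss map $T(x)=1/x \bmod 1$ on the set $X$ of irrational numbers in $(0,1)$. Typical periodic optimization fails for H\"older functions on $[0,1]$ \cite{HJL25}. It is restored if jumps between the branches are allowed. For $\alpha\in(0,1]$, let $E_\alpha$ be the space of bounded functions on $X$ that are $\alpha$-H\"older on each set $X\cap(\frac1{i+1},\frac1i)$, with a constant independent of $i$. Its norm is the supremum norm plus the least such constant.

\begin{corollary-G}
There is an open and dense subset of $E_\alpha$ in which every function has exactly one $T$-maximizing measure, supported on a periodic orbit.
\end{corollary-G}

\begin{proof}
Continued fractions identify $(X,T)$ with the full shift on $\{1,2,\ldots\}$. We check the conditions of Proposition~\ref{prop:transfer} with $A=0$. Cylinders of length $\ell$ have Euclidean diameter at most $2^{1-\ell}$, which gives (a). Condition (b) is clear. The set $Z_\cO$ is at positive Euclidean distance from $\cO$, so (c) holds with a multiple of the Euclidean distance to $\cO$.

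For (d), let $\Lambda\subset X$ be the compact set that corresponds to $\Sigma_G$. Functions of $E_\alpha$ are $\alpha$-H\"older on $\Lambda$, because the finitely many branches cut $\Lambda$ into disjoint compact pieces. The inverse branches $x\mapsto1/(i+x)$, $i\in G$, contract Euclidean distances on $\Lambda$ by a factor at most $(1+\min\Lambda)^{-2}<1$. So $T|_\Lambda$ is expanding for the metric $|x-y|^\alpha$, and Theorem~\ref{thm:contreras} provides a suitable small $\alpha$-H\"older perturbation on $\Lambda$. By McShane's extension theorem, it extends to $[0,1]$ with the same supremum norm and H\"older constant.
\end{proof}

\end{document}
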